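\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Theorem}[Definition]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\h}{{\sf h}}
\newcommand{\hr}{{\sf r}}
\newcommand{\hR}{{\sf R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\dt}{{\d t}}
\newcommand{\ddt}{\frac{\d}{\dt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\adm}{{\rm Adm}}
\newcommand{\I}{\mathscr I_\eps}
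\newcommand{\A}{\mathscr A_\eps}
\newcommand{\Sob}{\mathscr S}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{{\sf F}}
\newcommand{\prob}{\mathscr P}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}

\title{Benamou-Brenier and duality formulas for the entropic cost\\ without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that on every infinitesimally Hilbertian metric measure space, and for every pair of marginals with finite entropy, the entropic cost has:
\begin{itemize}
\item[-] three representations of Benamou-Brenier type, whose only minimizer, when the cost is finite, is the entropic interpolation;
\item[-] a dual representation by Hamilton-Jacobi-Bellman supersolutions;
\item[-] a dual representation of Kantorovich type.
\end{itemize}
Gigli and Tamanini obtained these formulas on $\RCD^*(K,N)$ spaces with $N<\infty$, for marginals with bounded densities and supports. We need no bound on curvature, dimension or volume growth, no density for the heat kernel and no moment condition. On $\RCD(K,\infty)$ spaces, and under local doubling and Poincar\'e assumptions, we also prove the version of the formula written with the Wasserstein metric speed, and we show that this version fails in general. In particular the static and dynamical Schr\"odinger problems are equivalent on $\RCD(K,\infty)$ spaces, a question left open by Gigli, Tamanini and Trevisan.
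\end{abstract}

\tableofcontents

\section{Introduction}

The quadratic transport cost between two probability measures $\mu_0,\mu_1$ on $\R^d$ can be computed without mentioning couplings. By the theorem of J.-D.\ Benamou and Y.\ Brenier \cite{BB} and by Kantorovich duality,
\[
\frac12W_2^2(\mu_0,\mu_1)=\inf_{(\nu,v)}\int_0^1\!\!\int\frac{|v_t|^2}2\,\d\nu_t\dt=\sup_{\phi}\Big\{\int\phi_1\,\d\mu_1-\int\phi_0\,\d\mu_0\Big\},
\]
where $(\nu,v)$ solves the continuity equation $\partial_t\nu+{\rm div}(v\nu)=0$ with endpoints $\mu_0,\mu_1$, and $\phi$ satisfies $\partial_t\phi+\frac12|\nabla\phi|^2\le0$. Both identities survive in metric measure spaces with no curvature bound, as shown in \cite{GH} (for curves with bounded densities) and \cite{AGS1}. Our aim is to bring the Schr\"odinger problem to the same level of generality.

\bigskip

Let $(\X,\sfd,\mm)$ be a space carrying a linear heat flow $(\h_t)$, fix $\eps>0$ and let $\hR$ be the measure on $\X^2$ given by $\hR(A\times B)=\int_A\h_{\eps/2}1_B\,\d\mm$. The Schr\"odinger problem (see the survey \cite{Leo}) asks for the coupling of $\mu_0,\mu_1$ with least entropy relative to $\hR$. Its value
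\[
\I(\mu_0,\mu_1):=\inf_{\gamma\in\adm(\mu_0,\mu_1)}H(\gamma\,|\,\hR)
\]
is the entropic cost. With $H_i:=H(\mu_i\,|\,\mm)$, the counterparts of the Benamou-Brenier formula are
\begin{align}
\label{eq:i1}
\eps\I(\mu_0,\mu_1)&=\frac\eps2(H_0+H_1)+\min_{(\nu,v)}\int_0^1\!\!\int\Big(\frac{|v_t|^2}2+\frac{\eps^2}8|\nabla\log\eta_t|^2\Big)\d\nu_t\dt,\\
\label{eq:i2}
\eps\I(\mu_0,\mu_1)&=\eps H_0+\min_{(\nu,v^+)}\int_0^1\!\!\int\frac{|v^+_t|^2}2\,\d\nu_t\dt.
\end{align}
Here $\nu_t=\eta_t\mm$ goes from $\mu_0$ to $\mu_1$. It solves the continuity equation in \eqref{eq:i1}, and the Fokker-Planck equation $\partial_t\nu+{\rm div}(v^+\nu)=\frac\eps2\Delta\nu$ in \eqref{eq:i2}. The dual formulas are
\begin{align}
\label{eq:i3}
\eps\I(\mu_0,\mu_1)&=\eps H_0+\sup_\phi\Big\{\int\phi_1\,\d\mu_1-\int\phi_0\,\d\mu_0\Big\},\\
\label{eq:i4}
\eps\I(\mu_0,\mu_1)&=\eps H_0+\sup_u\Big\{\int u\,\d\mu_1-\int Q^\eps_1u\,\d\mu_0\Big\},\qquad Q_1^\eps u:=\eps\log\big(\h_{\eps/2}e^{u/\eps}\big),
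\end{align}
where $\phi$ satisfies the Hamilton-Jacobi-Bellman inequality $\partial_t\phi+\frac12|\nabla\phi|^2+\frac\eps2\Delta\phi\le0$. The last three formulas have time-reversed versions. Finally, \eqref{eq:i1} has a variant without vector fields, which involves only the $W_2$-speed $|\dot\nu_t|$ and the Fisher information $\F$:
\begin{equation}\label{eq:i5}
\eps\I(\mu_0,\mu_1)=\frac\eps2(H_0+H_1)+\inf_{(\nu_t)}\int_0^1\Big(\frac{|\dot\nu_t|^2}2+\frac{\eps^2}8\F(\nu_t)\Big)\dt.
\end{equation}

In $\R^d$ these representations come from stochastic control and Girsanov theory \cite{MT}, \cite{Leo}, \cite{CGP}, \cite{GLR}. Combined with \cite{CL}, such methods reach marginals of finite entropy; see the discussion in \cite{GNRT}, where a PDE proof of \eqref{eq:i2} is given for a class of sub-Gaussian marginals. The static formula \eqref{eq:i4} belongs to the duality theory for general transport costs of \cite{GRST}.

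The work closest to ours is that of N.\ Gigli and L.\ Tamanini \cite{GT}. They proved \eqref{eq:i1}--\eqref{eq:i4} on $\RCD^*(K,N)$ spaces with $N<\infty$, for marginals with bounded densities and supports. A Benamou-Brenier formula on finite metric graphs was recently obtained by J.\ Krautz and J.-F.\ Pietschmann \cite{KP}. Both papers depend on regularity properties of the heat kernel. On $\RCD(K,\infty)$ spaces the right-hand side of \eqref{eq:i5} was studied in \cite{MTV} and the left-hand side in \cite{GTT}, and in \cite[Section 6]{GTT} the equivalence of the static and dynamical problems for $N=\infty$ is recorded as unknown.

\bigskip

We prove that \eqref{eq:i1}--\eqref{eq:i4} require only that the heat flow be linear and that $H_0,H_1$ be finite. More precisely:
\begin{itemize}
\item[-] \eqref{eq:i1} and \eqref{eq:i2}, with uniqueness of the minimizers, are Theorems \ref{thm:bb1} and \ref{thm:bb2};
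\item[-] \eqref{eq:i3} and \eqref{eq:i4} are Theorem \ref{thm:dual};
\item[-] \eqref{eq:i5} is Theorem \ref{thm:metric}. It covers $\RCD(K,\infty)$ spaces and infinitesimally Hilbertian spaces with local doubling and Poincar\'e properties (`locally PI'), hence all complete Riemannian manifolds and all finite metric graphs;
\item[-] Remarks \ref{rem:counter} and \ref{rem:hilbert} show that infinitesimal Hilbertianity is not sufficient for \eqref{eq:i5} and that, at least when $\mm(\X)<\infty$, it is necessary.
\end{itemize}
The comparison with \cite{GT} is summarized in the following table.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & Gigli-Tamanini \cite{GT} & Theorems \ref{thm:bb1}--\ref{thm:dual}\\
\hline
Space & $\RCD^*(K,N)$, $N<\infty$ & infinitesimally Hilbertian\\
\hline
Marginals & bounded densities and supports & finite entropy\\
\hline
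Competitors & bounded densities & a larger class (Remark \ref{rem:GT})\\
\hline
Uniqueness in \eqref{eq:i2} & of the drift, for compact $\X$ and regular data & whenever the cost is finite\\
\hline
\end{tabular}
\end{center}

The proof in \cite{GT} starts from the factorization $\gamma=(f\otimes g)\hR$ of the optimal plan and from Lipschitz estimates for the potentials $\log\h_tf$, $\log\h_tg$. We have neither, since $\hR$ may even be singular with respect to $\mm\otimes\mm$. Three arguments take their place. First, the Hahn-Banach theorem shows that the optimal plan is a strong limit of \emph{mixtures} of factorized plans with bounded factors, with no loss in the averaged entropy (Proposition \ref{pro:upper}). Second, competitors are mollified in time only, by a kernel that vanishes nowhere. All time slices then become comparable to a single measure, and this yields the chain rule for the entropy with no smoothing in space (Lemma \ref{lem:reg}). Third, for \eqref{eq:i5} we show that the set where a density of finite Fisher information is large can be cut off by Lipschitz functions of small weighted energy (Lemma \ref{lem:lip}). From \cite{GT} we keep the idea of testing competitors against $\eps\log(\delta+\h_tg)$ and applying Young's inequality. Other borrowed ideas are credited where they appear.

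\section{Preliminaries}

\subsection{Analysis and optimal transport in metric measure spaces}

Throughout, $(\X,\sfd)$ is complete and separable and $\mm$ is a non-negative Borel measure with full support, finite on bounded sets. We write $\|\cdot\|_p$ for the norm of $L^p(\X)=L^p(\X,\mm)$ and $\lip f$ for the local Lipschitz constant. We fix $\bar x\in\X$ and use the $1/R$-Lipschitz cut-off functions $\chi_R:=\min\{1,(2-\sfd(\cdot,\bar x)/R)^+\}$.

The {\bf Sobolev space} $W^{1,2}(\X)$ and the minimal gradient $|Df|$ are defined by relaxation, as in \cite[Section 4]{AGS1}. Thus $|Df|\le\lip f$ for Lipschitz $f$, and each $f\in W^{1,2}(\X)$ admits Lipschitz functions $g_n$ with
\begin{equation}\label{eq:relax}
g_n\to f\quad\text{and}\quad\lip g_n\to|Df|\qquad\text{in }L^2(\X).
\end{equation}
Except in Remark \ref{rem:hilbert}, we assume that $\X$ is {\bf infinitesimally Hilbertian}, i.e.\ that $W^{1,2}(\X)$ is a Hilbert space. We use the spaces of vector fields $L^p(T\X)$ and the gradient $\nabla$ of \cite{G18}. The gradient is linear and local, satisfies $|\nabla f|=|Df|$ and obeys the chain and Leibniz rules. It is also closed: if $f_n\to f$ in $L^2(\X)$ and $(\nabla f_n)$ is bounded in $L^2(T\X)$, then $f\in W^{1,2}(\X)$ and $\nabla f_n\rightharpoonup\nabla f$. We put
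\[
\HH:=L^2((0,1),L^2(T\X)).
\]
Our curves take values in separable spaces, so their measurability follows from Pettis' theorem and will not be mentioned again.

Let $\Sob$ be the algebra of those $f\in L^\infty(\X)$ such that $\chi_Rf\in W^{1,2}(\X)$ for all $R$. Their gradient is defined by locality. For $\nu\ll\mm$ we set
\[
\Sob(\nu):=\{f\in\Sob\,:\,|Df|\in L^2(\nu)\}.
\]

The {\bf Fisher information} of $\nu\in\prob(\X)$ is $\F(\nu):=4\int|D\sqrt\eta|^2\d\mm$ if $\nu=\eta\mm$ with $\sqrt\eta\in W^{1,2}(\X)$, and $+\infty$ otherwise. In the first case we put $\nabla\log\eta:=2\nabla\sqrt\eta/\sqrt\eta$. Here and below, quotients are $0$ where the denominator vanishes. If $\eta\in W^{1,2}(\X)$, then $\F(\nu)=\int|D\eta|^2/\eta\,\d\mm$. The functional $\F$ is convex and $L^1$-lower semicontinuous \cite[Lemma 4.10]{AGS1}, so Jensen's inequality applies to it. By the chain rule, $\eta\mapsto\eta\nabla\log\eta$ is affine on $\{\F<\infty\}$.

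To cut off large values of a density we use $\theta_k(r):=\min\{1,(2-\log r/\log k)^+\}$, $k\ge2$, which equals $1$ on $[0,k]$ and $0$ on $[k^2,\infty)$. For non-negative $u\in W^{1,2}(\X)$ we have
\begin{equation}\label{eq:theta}
\theta_k(u)\in\Sob,\qquad u\,|D\theta_k(u)|\le\frac{|Du|}{\log k}.
\end{equation}

The {\bf Laplacian} $\Delta$ is the self-adjoint operator associated with the Dirichlet form $\int|Df|^2\d\mm$, and $\h_t=e^{t\Delta}$ is the {\bf heat flow}. Since $\h_t$ is sub-Markovian and $\X$ is Polish, there are Borel kernels of sub-probability measures with $\h_tf(x)=\int f(y)\,\hr_t(x,\d y)$ for $\mm$-a.e.\ $x$. We take $\hr_0(x,\cdot)=\delta_x$, and use this formula to extend $\h_t$ to $L^\infty(\X)$. The measure $\hR^t:=\mm(\d x)\hr_t(x,\d y)$ is symmetric and its marginals are at most $\mm$. Hence, by the spectral theorem,
\begin{equation}\label{eq:increments}
\int|f(x)-f(y)|^2\,\d\hR^t\le2\int f(f-\h_tf)\,\d\mm\le2t\int|Df|^2\d\mm\qquad\forall f\in W^{1,2}(\X).
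\end{equation}

We regard the {\bf Wasserstein distance} $W_2$ as a $[0,\infty]$-valued distance on $\prob(\X)$. For $f$ bounded and Lipschitz, the Hopf-Lax function $Q_tf(x):=\inf_y\{f(y)+\sfd^2(x,y)/2t\}$, with $Q_0f:=f$, is bounded and Lipschitz on $[0,\infty)\times\X$. By \cite[Section 3]{AGS1}, for every $x$ and a.e.\ $t$,
\begin{equation}\label{eq:HL}
\partial_tQ_tf(x)+\tfrac12(\lip Q_tf)^2(x)\le0.
\end{equation}
Kantorovich duality says that $\frac1{2t}W_2^2(\nu,\nu')$ is the supremum of $\int Q_tf\,\d\nu'-\int f\,\d\nu$ over these $f$. If $(\nu_t)$ is $W_2$-absolutely continuous with $|\dot\nu_t|\in L^2(0,1)$, then by \cite{Lis} it is the family of time marginals of a random absolutely continuous path whose mean square speed is $|\dot\nu_t|^2$ for a.e.\ $t$. Consequently, for $f$ bounded and Lipschitz,
\begin{equation}\label{eq:lisini}
\Big|\int f\,\d\nu_t-\int f\,\d\nu_s\Big|^2\le\int_s^t|\dot\nu_r|^2\d r\int_s^t\!\!\int(\lip f)^2\d\nu_r\d r.
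\end{equation}

The next two classes of spaces appear only in Lemma \ref{lem:lip} and Theorem \ref{thm:metric}. On an $\RCD(K,\infty)$ {\bf space} we have $\h_t1=1$. Moreover, for $f\in W^{1,2}\cap L^\infty(\X)$ and $t>0$, the function $\h_tf$ has a Lipschitz representative and the following estimates hold $\mm$-a.e.\ (see \cite[Section 6]{AGS2}, \cite{AGMR} and \cite[Corollary 2.3]{AGS3}):
\begin{equation}\label{eq:BE}
\begin{gathered}
|D\h_tf|^2\le e^{-2Kt}\h_t(|Df|^2),\qquad 2\Big(\int_0^te^{2Ks}\d s\Big)|D\h_tf|^2\le\h_t(f^2)-(\h_tf)^2,\\
(\lip\h_tf)^2\le e^{-2Kt}\h_t(|Df|^2)\qquad\text{if }|Df|\in L^\infty(\X).
\end{gathered}
\end{equation}
We call $\X$ {\bf locally PI} if for every ball $B$ there are $C,r_0>0$ and $\lambda\ge1$ such that, for all $x\in B$, $r\le r_0$ and $f\in W^{1,2}(\X)$,
\[
\mm(B_{2r}(x))\le C\mm(B_r(x)),\qquad\int_{B_r(x)}|f-f_{B_r(x)}|^2\d\mm\le Cr^2\int_{B_{\lambda r}(x)}|Df|^2\d\mm,
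\]
where $f_A:=\fint_Af\,\d\mm$.

\subsection{The Schr\"odinger problem in infinitesimally Hilbertian spaces}\label{sec:SP}

The {\bf entropy} of a probability measure $\sigma$ relative to a measure $\tau$ is $H(\sigma\,|\,\tau):=\int G\log G\,\d\tau$ if $\sigma=G\tau$, and $+\infty$ if $\sigma\not\ll\tau$. We abbreviate $H(\sigma):=H(\sigma\,|\,\mm)$. If $\tau$ is a finite measure on a Polish space, then $H(\cdot\,|\,\tau)$ is bounded from below and strictly convex, and its sublevels are narrowly compact. Strict convexity is measured by $J(a,b):=\frac12a\log a+\frac12b\log b-\frac{a+b}2\log\frac{a+b}2$. For probability densities $\alpha,\beta$ with respect to any $\tau$,
\begin{equation}\label{eq:JS}
\frac18\|\alpha-\beta\|^2_{L^1(\tau)}\le\int J(\alpha,\beta)\,\d\tau\le\|\alpha-\beta\|_{L^1(\tau)},
\end{equation}
by Pinsker's inequality and the elementary bound $0\le J(a,b)\le|a-b|$.

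We shall approximate the entropy by means of the convex Lipschitz functions
\[
U_\omega(r):=\int_0^r\!\!\int_1^s\frac{\omega(a)}a\,\d a\,\d s,\qquad\omega\in C_c((0,\infty)),\quad0\le\omega\le1.
\]
They satisfy $|U_\omega(r)|\le|r\log r|+r$, and $U_\omega(r)\to r\log r-r$ as $\omega\uparrow1$.

\medskip

Our {\bf standing assumptions} on the data are
\[
\eps>0,\qquad\mu_i=\rho_i\mm\in\prob(\X),\qquad\rho_i\log\rho_i\in L^1(\X)\qquad(i=0,1).
\]
We put $H_i:=H(\mu_i)$ and $\hR:=\hR^{\eps/2}$. Pick a strictly positive $p\in L^1(\X)$ and define $V:\X\to[0,\infty)$ by $e^{-V}=\min\{1,\rho_0+\rho_1+p\}$. Then $V\le|\log\rho_i|$, so $V\in L^1(\mu_0+\mu_1)$, and the measures $e^{-V}\mm$ and $e^{-V(x)}\hR$ are finite. Whenever the integrals of $V$ below are finite, the entropies on the left are well defined and
\begin{equation}\label{eq:weight}
H(\nu)=H(\nu\,|\,e^{-V}\mm)-\int V\d\nu,\qquad H(\gamma\,|\,\hR)=H(\gamma\,|\,e^{-V(x)}\hR)-\int V(x)\,\d\gamma.
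\end{equation}
This applies to all $\gamma$ in the set $\adm(\mu_0,\mu_1)$ of couplings. So the {\bf entropic cost} $\I=\I(\mu_0,\mu_1)$ belongs to $(-\infty,+\infty]$, and when it is finite there is exactly one optimal plan $\gamma^\eps=G^\eps\hR$.

For $t\in[0,1]$ and $G\in L^1(\hR)$ define
\[
T_tG(z):=\iint G(x,y)\,\hr_{\eps t/2}(z,\d x)\,\hr_{\eps(1-t)/2}(z,\d y).
\]
By symmetry and the semigroup law, $\int T_tG\,\d\mm=\int G\,\d\hR$ when $G$ is the indicator of a bounded rectangle, hence for every Borel $G\ge0$. Thus $T_t:L^1(\hR)\to L^1(\X)$ is a positive linear contraction, and $T_0G,T_1G$ are the densities of the marginals of $G\hR$. When $\I<\infty$ we define the {\bf entropic interpolation} by
\[
\rho^\eps_t:=T_tG^\eps,\qquad\mu^\eps_t:=\rho_t^\eps\mm.
\]
If $G^\eps=f\otimes g$, i.e.\ $G^\eps(x,y)=f(x)g(y)$, this is the usual formula $\rho_t^\eps=\h_{\eps t/2}f\,\h_{\eps(1-t)/2}g$.

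\section{Lemmas and first bounds on \texorpdfstring{$\I$}{I}}

\subsection{Continuity, Fokker-Planck and Hamilton-Jacobi-Bellman equations}

As in \cite{GH} and \cite{GT}, we test the continuity equation against Sobolev functions. Since our densities may be unbounded, the class of test functions has to depend on the curve.

\begin{Definition}\label{def:ce}
Let $(\nu_t)_{t\in[0,1]}\subset\prob(\X)$ be narrowly continuous, with $\int_0^1\F(\nu_t)\,\dt<\infty$. Write $\nu_t=\eta_t\mm$ for a.e.\ $t$ and $\bar\nu=\bar\eta\mm:=\int_0^1\nu_t\,\dt$. Given $v_t\in L^0(T\X)$, we say that $(\nu,v)$ solves the continuity equation if:
\begin{itemize}
\item[(i)] $(\sqrt{\eta_t}\,v_t)\in\HH$;
\item[(ii)] for every $f\in\Sob(\bar\nu)$, in the sense of distributions on $(0,1)$,
\[
\ddt\int f\eta_t\,\d\mm=\int\la\nabla f,v_t\ra\,\d\nu_t.
\]
\end{itemize}
We say that $(\nu,v^+)$ solves the forward, and $(\nu,v^-)$ the backward, Fokker-Planck equation if $v^\pm=\pm v+\frac\eps2\nabla\log\eta$ for a solution $(\nu,v)$ of the continuity equation.
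\end{Definition}

Velocity fields that agree $\d\nu_t\dt$-a.e.\ are identified. Replacing $f$ with $\chi_Rf$ shows that it suffices to check (ii) for $f$ with bounded support, and such $f$ lie in $W^{1,2}(\X)$. By Jensen's inequality, $\F(\bar\nu)\le\int_0^1\F(\nu_t)\dt$. To a solution we attach the fields $w,z\in\HH$ and the {\bf action} $\A$:
\[
w_t:=\sqrt{\eta_t}\,v_t,\qquad z_t:=\sqrt{\eta_t}\,\nabla\log\eta_t=2\nabla\sqrt{\eta_t},\qquad\A(\nu,v):=\frac12\|w\|_\HH^2+\frac{\eps^2}8\|z\|_\HH^2.
\]
In the variables $(\eta,\eta v)$ the set of solutions and the action are convex. Indeed, a test function for a convex combination with positive weights is a test function for each of its terms.

\begin{Definition}\label{def:hjb}
Let $c\ge0$. A curve $(\phi_t)_{t\in[t_0,t_1]}$ is a supersolution of the backward Hamilton-Jacobi-Bellman equation with parameter $c$ if:
\begin{itemize}
\item[(i)] $\sup_t\|\phi_t\|_\infty<\infty$;
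\item[(ii)] $(\chi_R\phi_t)\in AC([t_0,t_1],L^2(\X))\cap L^2((t_0,t_1),W^{1,2}(\X))$ for every $R>0$;
\item[(iii)] for a.e.\ $t$ and every non-negative $\xi\in\Sob$ with bounded support,
\[
\int\xi\Big(\partial_t\phi_t+\frac12|D\phi_t|^2\Big)\d\mm\le c\int\la\nabla\phi_t,\nabla\xi\ra\,\d\mm.
\]
\end{itemize}
\end{Definition}

\begin{Remark}[Comparison with the notions of \cite{GT}]\label{rem:GT}
The supersolutions of \cite{GT} satisfy Definition \ref{def:hjb}, by an integration by parts. The solutions of the continuity equation in \cite{GT} have bounded densities and can be tested against all of $W^{1,2}(\X)$, so those of finite action satisfy Definition \ref{def:ce}.

Now let $(\eta\mm,v^+)$ join $\mu_0$ to $\mu_1$ and solve the forward Fokker-Planck equation as in \cite{GT}. This means that $\eta$ is bounded, $\sqrt\eta\,v^+\in\HH$, and the equation is tested against $D(\Delta)$. We check that the Fisher information is then integrable, so that Definition \ref{def:ce} holds. As $\eta v^+\in\HH$, Lions' theorem \cite[Chapter 3]{LM} gives a solution $\tilde\eta\in L^2((0,1),W^{1,2}(\X))$ of $\partial_t\tilde\eta=\frac\eps2\Delta\tilde\eta-{\rm div}(\eta v^+)$, $\tilde\eta_0=\rho_0$, with time derivative in the dual space. Project $\eta-\tilde\eta$ on a bounded part of the spectrum of $\Delta$. The result solves a linear homogeneous ODE with zero initial datum, whence $\eta=\tilde\eta$. We can therefore test the equation with $U_\omega'(\eta)-U_\omega'(0)$, and Young's inequality gives
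\[
\frac\eps4\int_0^1\!\!\int\omega(\eta_t)\frac{|D\eta_t|^2}{\eta_t}\,\d\mm\dt\le\int\big(U_\omega(\rho_0)-U_\omega(\rho_1)\big)\d\mm+\frac1\eps\int_0^1\!\!\int|v_t^+|^2\eta_t\,\d\mm\dt.
\]
It remains to let $\omega\uparrow1$. The backward case is symmetric.
\end{Remark}

\subsection{Auxiliary results}

We begin with the regularization in time. Given a solution $(\nu,v)$ of the continuity equation, extend it to $\T:=\R/2\mathbb Z$ by $\nu_{-t}:=\nu_t$, $v_{-t}:=-v_t$. The even extension of a function of $W^{1,1}(0,1)$ lies in $W^{1,1}(\T)$, so the equation holds on $\T$. Let $k_n$ be smooth, \emph{strictly positive} probability densities on $\T$ converging narrowly to $\delta_0$, and set
\[
\eta^n:=k_n*\eta,\qquad\nu^n:=\eta^n\mm,\qquad v^n:=\frac{k_n*(\eta v)}{\eta^n}.
\]
The convolutions are Bochner integrals in $L^1(\X)$ and $L^1(T\X)$. Let $w^n,z^n$ be the corresponding fields. On compact manifolds with boundary, a chain rule like (iv) below was proved in \cite{CFM} through gradient estimates for the heat flow.

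\begin{Lemma}\label{lem:reg}
With the notation above, the following hold.
\begin{itemize}
\item[(i)] For each $n$ there is $C_n>0$ such that, for every $t$,
\[
C_n^{-1}\bar\eta\le\eta^n_t\le C_n\bar\eta,\qquad|\partial_t\eta_t^n|+|\partial_t^2\eta^n_t|\le C_n\bar\eta,\qquad\|w^n_t\|_2+\|z_t^n\|_2\le C_n,
\]
and
\begin{equation}\label{eq:cen}
\int f\,\partial_t\eta^n_t\,\d\mm=\int\la\nabla f,v_t^n\ra\,\d\nu^n_t\qquad\forall f\in\Sob(\bar\nu).
\end{equation}
\item[(ii)] $w^n\to w$ and $z^n\to z$ strongly in $\HH$.
\item[(iii)] $\nu_t=\eta_t\mm$ for every $t\in[0,1]$, and $\eta^n\to\eta$ in $C([0,1],L^1(\X))$.
\item[(iv)] If $\eta_0\log\eta_0\in L^1(\X)$, then for every $t\in[0,1]$ we have $\eta_t\log\eta_t\in L^1(\X)$ and
\begin{equation}\label{eq:chain}
H(\nu_t)-H(\nu_0)=\int_0^t\!\!\int\la\nabla\log\eta_r,v_r\ra\,\d\nu_r\d r.
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The bounds on $\eta^n$ hold because $k_n$ is smooth and bounded away from zero. Convolving the equation with $k_n$ gives \eqref{eq:cen}. The Cauchy-Schwarz inequality gives $|k_n*(\eta v)|^2\le\eta^n\,(k_n*|w|^2)$. From this and Jensen's inequality for $\F$,
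\begin{equation}\label{eq:jensen}
\|w_t^n\|_2^2\le\int_\T k_n(t-r)\|w_r\|_2^2\,\d r,\qquad\F(\nu_t^n)=\|z_t^n\|_2^2\le\int_\T k_n(t-r)\|z_r\|_2^2\,\d r.
\end{equation}

(ii) We work in $L^2(\T,L^2(T\X))$, where $\|w^n\|\le\|w\|$ and $\|z^n\|\le\|z\|$ by \eqref{eq:jensen}. It is thus enough to prove weak convergence. Since $\eta^n\to\eta$ in $L^1(\T\times\X)$, we have $\sqrt{\eta^n}\to\sqrt\eta$ in $L^2(\T\times\X)$, and $z^n\rightharpoonup z$ because the gradient is closed. Next, $\sqrt{\eta^n}\,w^n=k_n*(\eta v)\to\sqrt\eta\,w$ in $L^1$. So any weak limit point $w'$ of $(w^n)$ agrees with $w$ on $\{\eta>0\}$. As $w$ vanishes elsewhere and $\|w'\|\le\|w\|$, we get $w'=w$.

(iii) The function $U'_\omega(\eta_t^n)$ is a bounded Lipschitz function of $\sqrt{\eta^n_t}$, with gradient $\omega(\eta_t^n)\nabla\log\eta_t^n$. Hence it belongs to $\Sob(\nu^n_t)$, which equals $\Sob(\bar\nu)$ by (i). Use it in \eqref{eq:cen} and integrate in time:
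\begin{equation}\label{eq:chainn}
\int U_\omega(\eta_t^n)\,\d\mm-\int U_\omega(\eta^n_s)\,\d\mm=\int_s^t\!\!\int\omega(\eta^n_r)\la z^n_r,w^n_r\ra\,\d\mm\d r.
\end{equation}
The curve $\frac12(\eta^n+\eta^l)$ is the regularization with kernel $\frac12(k_n+k_l)$. So it satisfies \eqref{eq:chainn} too, and by (ii) its fields $w^{n,l},z^{n,l}$ converge to $w,z$ as $n,l\to\infty$. As $\omega\uparrow1$, the non-negative quantity $\frac12U_\omega(a)+\frac12U_\omega(b)-U_\omega(\frac{a+b}2)$ increases to $J(a,b)$. Put $J_{n,l}(t):=\int J(\eta^n_t,\eta^l_t)\,\d\mm$. Combining the three identities and letting $\omega\uparrow1$, we find
\[
\sup_{s,t\in[0,1]}|J_{n,l}(t)-J_{n,l}(s)|\le\int_0^1\!\!\int\Big|\frac12\la z^n,w^n\ra+\frac12\la z^l,w^l\ra-\la z^{n,l},w^{n,l}\ra\Big|\,\d\mm\dt.
\]
The right-hand side tends to $0$ as $n,l\to\infty$. So does $\int_0^1J_{n,l}\,\dt$, by the upper bound in \eqref{eq:JS}. Thus $J_{n,l}\to0$ uniformly, and by the lower bound in \eqref{eq:JS} the sequence $(\eta^n)$ is Cauchy in $C([0,1],L^1(\X))$. Its limit is the density of $\nu_t$ for a.e.\ $t$, hence for all $t$ by narrow continuity.

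(iv) By (ii) and (iii) we can pass to the limit in \eqref{eq:chainn}:
\[
\int U_\omega(\eta_t)\,\d\mm-\int U_\omega(\eta_0)\,\d\mm=\int_0^t\!\!\int\omega(\eta_r)\la z_r,w_r\ra\,\d\mm\d r.
\]
Let first $\omega\uparrow1_{(1,\infty)}$ and then, separately, $\omega\uparrow1_{(0,1)}$. In each case $U_\omega$ has constant sign and converges monotonically, while the terms other than the first have finite limits. The two limit functions add up to $r\log r-r$. Summing the resulting identities proves the claim.
\end{proof}

The next lemma extends the duality inequality of \cite{GT} to unbounded densities.

\begin{Lemma}\label{lem:dual}
Let $(\nu,v)$ solve the continuity equation and let $(\phi_t)$ be a supersolution with parameter $c\ge0$ on $[t_0,t_1]\subset[0,1]$. Then
\[
\int\phi_{t_1}\d\nu_{t_1}-\int\phi_{t_0}\d\nu_{t_0}\le\frac12\int_{t_0}^{t_1}\!\!\int|v_t+c\nabla\log\eta_t|^2\,\d\nu_t\dt.
\]
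\end{Lemma}

\begin{proof}
By (ii) and (iii) of Lemma \ref{lem:reg} it suffices to treat $(\nu^n,v^n)$ for a fixed $n$. Put $\zeta=\zeta_k:=\chi_k\,\theta_k(\sqrt{\bar\eta})$. By \eqref{eq:theta} we have $\zeta_k\in\Sob(\bar\nu)$ and
\begin{equation}\label{eq:zeta}
\zeta_k\to1\quad\mm\text{-a.e.},\qquad\int|D\zeta_k|^2\d\bar\nu\to0\qquad\text{as }k\to\infty.
\end{equation}
The set $\{\zeta\neq0\}$ is bounded and $\bar\eta\le k^4$ on it. Together with Lemma \ref{lem:reg}(i), this has three consequences:
\begin{itemize}
\item[-] $(\zeta\eta_t^n)\in C^1([0,1],L^2(\X))$, so $t\mapsto\int(\zeta\phi_t)(\zeta\eta^n_t)\,\d\mm$ is absolutely continuous and the product rule applies;
\item[-] $\zeta^2\phi_t\in\Sob(\bar\nu)$ for a.e.\ $t$, so it can be used in \eqref{eq:cen};
\item[-] $\zeta\sqrt{\eta_t^n}\in W^{1,2}\cap L^\infty(\X)$, so $\xi=\zeta^2\eta^n_t$ can be used in Definition \ref{def:hjb}, and its gradient is $\eta^n_t(2\zeta\nabla\zeta+\zeta^2\nabla\log\eta^n_t)$.
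\end{itemize}
Set $Y_t:=\zeta(v_t^n+c\nabla\log\eta_t^n)+2c\nabla\zeta$. For a.e.\ $t$ we obtain
\[
\begin{split}
\ddt\int\zeta^2\phi_t\,\d\nu_t^n&\le\int\Big(-\frac12\zeta^2|D\phi_t|^2+\la\zeta\nabla\phi_t,Y_t\ra+2\zeta\phi_t\la\nabla\zeta,v^n_t\ra\Big)\d\nu^n_t\\
&\le\int\Big(\frac12|Y_t|^2+2\|\phi_t\|_\infty|D\zeta||v_t^n|\Big)\d\nu_t^n.
\end{split}
\]
Integrate over $[t_0,t_1]$ and let $k\to\infty$, using \eqref{eq:zeta} and $\nu^n_t\le C_n\bar\nu$.
\end{proof}

Although the test functions vary with the curve, solutions pass to the limit.

\begin{Lemma}\label{lem:closed}
Let $(\eta^n\mm,v^n)$ be any sequence of solutions of the continuity equation with bounded actions, and assume that $\eta^n\to\eta$ in $C([0,1],L^1(\X))$. Then there is $v$ such that $(\eta\mm,v)$ is a solution and $\A(\eta\mm,v)\le\liminf_n\A(\eta^n\mm,v^n)$.
\end{Lemma}

\begin{proof}
Pass to a subsequence that realizes the lower limit and along which $w^n\rightharpoonup w'$ in $\HH$, $\eta^n\to\eta$ a.e.\ in $(0,1)\times\X$, and $u_n:=\sqrt{\bar\eta^n}\to u:=\sqrt{\bar\eta}$ a.e.\ in $\X$. Put $v:=w'/\sqrt\eta$. The bound on the action follows from Fatou's lemma and the lower semicontinuity of $\F$ and of the norm.

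Let $f\in\Sob(\bar\eta\mm)$ have bounded support. The functions $u_n$ are bounded in $W^{1,2}(\X)$, and $f\theta_k(u_n)\in\Sob(\bar\eta^n\mm)$ by \eqref{eq:theta}. We test the $n$-th equation with this function. By \eqref{eq:theta} again, for $s<t$,
\begin{equation}\label{eq:closed}
\bigg|\int f\theta_k(u_n)(\eta_t^n-\eta^n_s)\,\d\mm-\int_s^t\!\!\int\big\la\theta_k(u_n)\sqrt{\eta_r^n}\,\nabla f,w^n_r\big\ra\,\d\mm\d r\bigg|\le\frac{C}{\log k},
\end{equation}
with $C$ independent of $n$ and $k$. For fixed $k$, the fields $\theta_k(u_n)\sqrt{\eta^n}\,\nabla f$ converge a.e.\ to $\theta_k(u)\sqrt\eta\,\nabla f$. Their squared norms in $\HH$ are $\int\theta_k(u_n)^2u_n^2|Df|^2\d\mm$, and these converge to the squared norm of the limit because the integrands are at most $k^4|Df|^2$. So the fields converge strongly, and \eqref{eq:closed} holds with $u,\eta,w'$ in place of $u_n,\eta^n,w^n$. Since $\sqrt\eta\,\nabla f\in\HH$, letting $k\to\infty$ gives the equation for $(\eta\mm,v)$.
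\end{proof}

The following approximation lemma is needed only for \eqref{eq:i5}. In $\R^d$ it is essentially the Markov uniqueness theorem of \cite{RZ}, \cite{CF}, and the commutator-type bound \eqref{eq:comm} is in the spirit of the Euclidean proofs. For weighted Sobolev spaces on metric measure spaces under other assumptions on the weight, see \cite{APS}.

\begin{Lemma}\label{lem:lip}
Assume that $\X$ is $\RCD(K,\infty)$ or locally PI. Let $\nu\in\prob(\X)$ satisfy $\F(\nu)<\infty$ and let $f\in\Sob(\nu)$ have bounded support. Then there are Lipschitz functions $f_n$ with $|f_n|\le\|f\|_\infty$, $f_n\to f$ in $L^2(\X)$ and
\[
\limsup_{n\to\infty}\int(\lip f_n)^2\d\nu\le\int|Df|^2\d\nu.
\]
\end{Lemma}

\begin{proof}
Write $\nu=u^2\mm$ with $u\ge0$. Choose $R$ such that $\chi_R=1$ near $\supp f$, and an open ball $B\supset\supp\chi_R$. For $k\geq1$ put
\[
\kappa:=\min\{1,(u/k-1)^+\},\qquad b:=(u-2k)^+.
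\]
Then $u\le2k+b$ and $k|D\kappa|+|Db|\le1_{\{u>k\}}|Du|$. Moreover $b(y)=0$ wherever $\kappa(y)\ne1$, so
\begin{equation}\label{eq:comm}
b(x)^2(1-\kappa(y))^2\le|b(x)-b(y)|^2\qquad\forall x,y\in\X.
\end{equation}
We claim that for small $r>0$ there are Lipschitz functions $\kappa^r:\X\to[0,1]$ such that $\kappa^r\to\kappa$ in $L^2(B)$ as $r\downarrow0$ and
\begin{equation}\label{eq:claim}
\int_B(\lip\kappa^r)^2\d\mm\le C\int|D\kappa|^2\d\mm,\qquad\int_Bb^2(\lip\kappa^r)^2\d\mm\le C\int|Db|^2\d\mm,
\end{equation}
where $C$ denotes constants independent of $r$ and $k$.

\smallskip\noindent{\bf The $\RCD(K,\infty)$ case}. Take $\kappa^r:=\h_r\kappa$, $r\le1$. Apply the third estimate in \eqref{eq:BE} to $\h_{r/2}\kappa$, whose gradient is bounded, and then either of the first two to $\kappa$. Since $\h_t(\kappa^2)-(\h_t\kappa)^2\le\h_t((1-\kappa)^2)$, we get
\[
(\lip\kappa^r)^2\le C\,\h_r(|D\kappa|^2),\qquad(\lip\kappa^r)^2\le\frac Cr\,\h_r\big((1-\kappa)^2\big).
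\]
The first bound gives the first half of \eqref{eq:claim}. The second, with \eqref{eq:comm} and \eqref{eq:increments}, gives the other half.

\smallskip\noindent{\bf The locally PI case}. We use the standard discrete convolution (see \cite{HKST}). Let $(x_i)$ be a maximal $r$-separated subset of $B$ and put $aB_i:=B_{ar}(x_i)$. The balls $B_i$ cover $B$. For small $r$, by doubling, the balls $4\lambda B_i$ have bounded overlap and $\mm(4B_i)\le C\mm(B_l)$ whenever $\sfd(x_i,x_l)<3r$. Set
\[
\tilde\pi_i:=\min\{1,(2-\sfd(\cdot,x_i)/r)^+\},\qquad\pi_i:=\frac{\tilde\pi_i}{\max\{1,\sum_l\tilde\pi_l\}},\qquad\kappa^r:=\sum_i\kappa_{B_i}\pi_i.
\]
The $\pi_i$ are $C/r$-Lipschitz, vanish outside $2B_i$ and add up to $1$ on $B$. Hence for every $a\in\R$,
\[
|\kappa^r-a|^2+r^2(\lip\kappa^r)^2\le C\fint_{4B_i}|\kappa-a|^2\d\mm\qquad\text{on }B\cap B_i.
\]
Choose $a=\kappa_{4B_i}$, apply the Poincar\'e inequality and sum over $i$. This gives the first half of \eqref{eq:claim}, and also $\int_B|\kappa^r-\kappa|^2\d\mm\le Cr^2\int|D\kappa|^2\d\mm$. Choosing instead $a=1$ and using \eqref{eq:comm},
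\[
\int_{B\cap B_i}b^2(\lip\kappa^r)^2\d\mm\le\frac C{r^2}\int_{4B_i}\fint_{4B_i}|b(x)-b(y)|^2\,\d\mm(y)\d\mm(x)\le C\int_{4\lambda B_i}|Db|^2\d\mm.
\]
Summing over $i$ completes the proof of the claim.

\smallskip\noindent{\bf Conclusion}. By \eqref{eq:claim} and $u\le2k+b$,
\[
\int_B(\lip\kappa^r)^2\d\nu\le C\int_{\{u>k\}}|Du|^2\d\mm=:\delta_k^2,
\]
and $\delta_k\to0$. Take the functions in \eqref{eq:relax}, truncate them at $\pm\|f\|_\infty$ and multiply them by $\chi_R$. We obtain Lipschitz functions $g_n\to f$ in $L^2(\X)$, supported in $B$, with $\lip g_n\le\ell_n$ for some $\ell_n\to|Df|$ in $L^2(\X)$. Now
\[
\big\|\lip\big(g_n(1-\kappa^r)\big)\big\|_{L^2(\nu)}\le\|(1-\kappa^r)\lip g_n\|_{L^2(\nu)}+\|f\|_\infty\delta_k.
\]
Let $r\downarrow0$, using that $\lip g_n$ is bounded. Then let $n\to\infty$, using that $(1-\kappa)u\le2k$. The upper limit of the right-hand side is at most $\||Df|\|_{L^2(\nu)}+\|f\|_\infty\delta_k$, while the functions converge in $L^2(\X)$ to $f(1-\kappa)$. Letting $k\to\infty$ and extracting a diagonal sequence finishes the proof.
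\end{proof}

We next compute the action of a factorized plan. The identity is the one found in \cite{GT} for the optimal plan; the proof below avoids estimates on the potentials.

\begin{Lemma}\label{lem:fg}
Let $f,g\in L^1\cap L^\infty(\X)$ be non-negative and such that $\gamma:=(f\otimes g)\hR$ is a probability measure. Put $f_t:=\h_{\eps t/2}f$, $g_t:=\h_{\eps(1-t)/2}g$ and
\[
\eta_t:=f_tg_t=T_t(f\otimes g),\qquad\nu_t:=\eta_t\mm,\qquad v_t:=\frac\eps2\,\frac{f_t\nabla g_t-g_t\nabla f_t}{\eta_t}.
\]
Then $(\nu,v)$ solves the continuity equation and $\frac\eps2\big(H(\nu_0)+H(\nu_1)\big)+\A(\nu,v)=\eps H(\gamma\,|\,\hR)$, all terms being finite.
\end{Lemma}

\begin{proof}
The curves $(f_t),(g_t)$ are bounded in $L^1\cap L^\infty(\X)$ and $L^2$-continuous on $[0,1]$. On $(0,1)$ they are of class $C^1$ with values in $D(\Delta)$. For $\xi\in W^{1,2}\cap L^\infty(\X)$, integration by parts gives
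\begin{equation}\label{eq:fgce}
\ddt\int\xi\eta_t\,\d\mm=\frac\eps2\int\xi(g_t\Delta f_t-f_t\Delta g_t)\,\d\mm=\frac\eps2\int\la\nabla\xi,f_t\nabla g_t-g_t\nabla f_t\ra\,\d\mm.
\end{equation}
Similarly, with $\beta(r):=(r+\delta)\log(r+\delta)-\delta\log\delta$,
\[
\ddt\int f_t\beta(g_t)\,\d\mm=\frac\eps2\int\big(\beta(g_t)\Delta f_t-f_t\beta'(g_t)\Delta g_t\big)\d\mm=\frac\eps2\int\frac{f_t|Dg_t|^2}{g_t+\delta}\,\d\mm.
\]
Integrate on $(0,1)$ and let $\delta\downarrow0$, noting that $\beta(r)\to r\log r$ uniformly on bounded sets. This gives the first of the following identities, and the second is symmetric:
\begin{align*}
\frac\eps2\int_0^1\!\!\int\frac{f_t|Dg_t|^2}{g_t}\,\d\mm\dt&=\int\log g\,\d\nu_1-\int\log g_0\,\d\nu_0,\\
\frac\eps2\int_0^1\!\!\int\frac{g_t|Df_t|^2}{f_t}\,\d\mm\dt&=\int\log f\,\d\nu_0-\int\log f_1\,\d\nu_1.
\end{align*}
The four integrals on the right converge absolutely, and the right-hand sides add up to $2H(\gamma\,|\,\hR)-H(\nu_0)-H(\nu_1)$. By locality, $f_t\nabla g_t$ and $g_t\nabla f_t$ vanish a.e.\ on $\{\eta_t=0\}$. By the parallelogram law,
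\[
\frac12|v_t|^2\eta_t+\frac{\eps^2}8\frac{|D\eta_t|^2}{\eta_t}=\frac{\eps^2}4\Big(\frac{f_t|Dg_t|^2}{g_t}+\frac{g_t|Df_t|^2}{f_t}\Big).
\]
So the action is finite and has the stated value, and \eqref{eq:fgce} is the continuity equation.
\end{proof}

We can now bound the cost from both sides. The first bound concerns the action of the entropic interpolation.

\begin{Proposition}\label{pro:upper}
In the setting of Section \ref{sec:SP}, assume that $\I<\infty$. Then there is $v^\eps$ such that $(\mu^\eps,v^\eps)$ solves the continuity equation and
\[
\frac\eps2(H_0+H_1)+\A(\mu^\eps,v^\eps)\le\eps\I.
\]
\end{Proposition}

\begin{proof}
The sets $E_N:=\{V\le N\}$ have finite measure and exhaust $\X$. Let $\Pi$ be the set of probability densities with respect to $\hR$ of the form $f\otimes g$, where $f,g\ge0$ are bounded and vanish outside some $E_N$. Put $L:=L^1((1+V)\mm)$, and let $\mathcal C\subset L\times L\times\R$ be the convex hull of
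\[
\{(T_0G,T_1G,e)\,:\,G\in\Pi,\ e\ge H(G\hR\,|\,\hR)\}.
\]

\smallskip\noindent{\bf The point $(\rho_0,\rho_1,\I)$ lies in the closure of $\mathcal C$}. Suppose not. By the Hahn-Banach theorem there are Borel functions $a,b$ with $|a|,|b|\le C(1+V)$ and numbers $\lambda\in\R$, $\delta>0$ such that
\begin{equation}\label{eq:HB}
\int a\alpha_0\,\d\mm+\int b\alpha_1\,\d\mm-\lambda e\le\int a\,\d\mu_0+\int b\,\d\mu_1-\lambda\I-\delta\qquad\forall(\alpha_0,\alpha_1,e)\in\mathcal C.
\end{equation}
Letting $e\to+\infty$ shows that $\lambda\ge0$. By \eqref{eq:weight}, the continuous linear functional $-\int V\alpha_0\,\d\mm-e$ is bounded from above on $\mathcal C$. Adding a small multiple of it to the separating functional preserves strict separation. So we may assume $\lambda>0$, and then $\lambda=1$.

Let $Z_N:=\int_{E_N^2}e^{a(x)+b(y)}\d\hR$. These numbers are finite and increase to $Z:=\int e^{a(x)+b(y)}\d\hR>0$. For large $N$, the density $Z_N^{-1}(e^a1_{E_N})\otimes(e^b1_{E_N})$ belongs to $\Pi$. Inserting it in \eqref{eq:HB} gives
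\[
\log Z_N+\delta\le\int\big(a(x)+b(y)\big)\d\gamma^\eps-H(\gamma^\eps\,|\,\hR)=\int\log\frac{e^{a(x)+b(y)}}{G^\eps}\,\d\gamma^\eps.
\]
The right-hand side is finite, so $Z<\infty$. By Jensen's inequality it is at most $\log Z$. Letting $N\to\infty$ we reach a contradiction.

Hence there are finite convex combinations $G_n=\sum_i\lambda_{n,i}G_{n,i}$, with $G_{n,i}\in\Pi$, such that
\begin{equation}\label{eq:mix}
T_0G_n\to\rho_0,\quad T_1G_n\to\rho_1\quad\text{in }L,\qquad\limsup_{n\to\infty}\sum_i\lambda_{n,i}H(G_{n,i}\hR\,|\,\hR)\le\I.
\end{equation}

\smallskip\noindent{\bf Strong convergence of $G_n$}. The marginals of $\sigma_n:=\frac12(G_n+G^\eps)\hR$ converge to $\mu_0,\mu_1$. So $(\sigma_n)$ is tight, its limit points lie in $\adm(\mu_0,\mu_1)$, and $\int V(x)\,\d\sigma_n\to\int V\d\mu_0$. By \eqref{eq:weight} and lower semicontinuity, $\liminf_nH(\sigma_n\,|\,\hR)\ge\I$. On the other hand, $\limsup_nH(G_n\hR\,|\,\hR)\le\I$ by convexity and \eqref{eq:mix}. Therefore
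\[
\int J(G_n,G^\eps)\,\d\hR=\frac12H(G_n\hR\,|\,\hR)+\frac12\I-H(\sigma_n\,|\,\hR)\to0,
\]
and $G_n\to G^\eps$ in $L^1(\hR)$ by \eqref{eq:JS}.

\smallskip\noindent{\bf Passage to the limit}. Put $\nu^n_t:=(T_tG_n)\mm$. Since each $T_t$ is a contraction, $T_tG_n\to\rho_t^\eps$ in $L^1(\X)$ uniformly in $t$. By Lemma \ref{lem:fg} and the convexity of entropy and action, there is $v^n$ such that $(\nu^n,v^n)$ is a solution and
\[
\frac\eps2\big(H(\nu^n_0)+H(\nu_1^n)\big)+\A(\nu^n,v^n)\le\eps\sum_i\lambda_{n,i}H(G_{n,i}\hR\,|\,\hR).
\]
By \eqref{eq:weight} and the convergence in $L$, we have $\liminf_nH(\nu^n_0)\ge H_0$ and $\liminf_nH(\nu^n_1)\ge H_1$. Thus $\limsup_n\A(\nu^n,v^n)\le\eps\I-\frac\eps2(H_0+H_1)$, and Lemma \ref{lem:closed} concludes the proof.
\end{proof}

The second bound involves the dual problems. Let $\mathbb V$ be the set of Borel functions $u:\X\to[-\infty,\infty)$ that are bounded from above and $\mu_1$-integrable. For $u\in\mathbb V$ put
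\[
\mathscr K(u):=\int u\,\d\mu_1-\int Q_1^\eps u\,\d\mu_0\in(-\infty,+\infty],
\]
with $Q_1^\eps$ as in \eqref{eq:i4}. Let $\mathscr D$ be the supremum of $\int\phi_1\d\mu_1-\int\phi_0\d\mu_0$ over all supersolutions on $[0,1]$ with parameter $\eps/2$. The first inequality below is a standard application of convex duality; compare \cite{GLR}, \cite{GRST}.

\begin{Proposition}\label{pro:lower}
In the setting of Section \ref{sec:SP},
\[
\eps\I-\eps H_0\le\sup_{C_b(\X)}\mathscr K\le\sup_{\mathbb V}\mathscr K\le\mathscr D.
\]
\end{Proposition}

\begin{proof}
Let $\hR_0:=\mu_0(\d x)\hr_{\eps/2}(x,\d y)$, a measure of mass at most one. For $\nu\in\prob(\X)$ put
\[
\mathscr C(\nu):=\inf_{\gamma\in\adm(\mu_0,\nu)}H(\gamma\,|\,\hR_0),
\]
and set $\mathscr C:=+\infty$ on all other finite signed measures. Then $\mathscr C(\mu_1)=\I-H_0$. The function $\mathscr C$ is convex and non-negative, and it inherits narrowly compact sublevels from $H(\cdot\,|\,\hR_0)$. By the Fenchel-Moreau theorem, $\mathscr C(\mu_1)=\sup_{b\in C_b(\X)}\{\int b\,\d\mu_1-\mathscr C^*(b)\}$. So the first inequality follows, with $u=\eps b$, from
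\[
\mathscr C^*(b)\ge\int\log(\h_{\eps/2}e^b)\,\d\mu_0.
\]
To check this, we may assume that the right-hand side is not $-\infty$. Then the probability measure $\gamma:=e^{b(y)}(\h_{\eps/2}e^b(x))^{-1}\hR_0$ has first marginal $\mu_0$, and $\int b(y)\,\d\gamma-H(\gamma\,|\,\hR_0)$ equals the right-hand side.

The second inequality is obvious. For the third, take $u\in\mathbb V$ and $s,R,\delta>0$. Following \cite{GT}, put
\[
g_t:=\h_{s+\eps(1-t)/2}(\chi_Re^{u/\eps}),\qquad\phi_t:=\eps\log(g_t+\delta).
\]
The curve $(g_t)$ is non-negative, uniformly bounded and of class $C^1([0,1],D(\Delta))$. Hence (i) and (ii) of Definition \ref{def:hjb} hold. For $\xi\in W^{1,2}\cap L^\infty(\X)$,
\[
\int\xi\,\partial_t\phi_t\,\d\mm=\frac{\eps^2}2\int\Big\la\nabla g_t,\nabla\frac\xi{g_t+\delta}\Big\ra\d\mm=\frac\eps2\int\la\nabla\phi_t,\nabla\xi\ra\,\d\mm-\frac12\int\xi|D\phi_t|^2\d\mm,
\]
so (iii) holds with $c=\eps/2$. Thus $\int\phi_1\d\mu_1-\int\phi_0\d\mu_0\le\mathscr D$. Let $s\downarrow0$ and then $R\to\infty$ by bounded convergence, and finally $\delta\downarrow0$ by monotone convergence. We obtain $\mathscr K(u)\le\mathscr D$.
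\end{proof}

\section{Dynamical, dual and metric representations of the entropic cost}

All the identities of this section hold in $(-\infty,+\infty]$, with the convention $\min\emptyset=+\infty$. In particular, the first theorem shows that the cost is finite exactly when some solution of the continuity equation, in the sense of Definition \ref{def:ce}, joins the two marginals.

\begin{Theorem}[Benamou-Brenier formula, continuity equation form]\label{thm:bb1}
Let $(\X,\sfd,\mm)$ be infinitesimally Hilbertian, let $\eps>0$, and let $\mu_i=\rho_i\mm\in\prob(\X)$ satisfy $\rho_i\log\rho_i\in L^1(\X)$ for $i=0,1$. Then
\begin{equation}\label{eq:bb1}
\eps\I(\mu_0,\mu_1)=\frac\eps2(H_0+H_1)+\min_{(\nu,v)}\int_0^1\!\!\int\Big(\frac{|v_t|^2}2+\frac{\eps^2}8|\nabla\log\eta_t|^2\Big)\d\nu_t\dt,
\end{equation}
where $(\nu,v)$ ranges over the solutions of the continuity equation, in the sense of Definition \ref{def:ce}, with $\nu_0=\mu_0$ and $\nu_1=\mu_1$. If the cost is finite, there is exactly one minimizer $(\mu^\eps,v^\eps)$, and $\mu^\eps$ is the entropic interpolation.
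\end{Theorem}

\begin{proof}
{\bf Inequality $\ge$ in \eqref{eq:bb1}}. There is nothing to prove if $\I=+\infty$. Otherwise, use the competitor $(\mu^\eps,v^\eps)$ of Proposition \ref{pro:upper}.

\smallskip\noindent{\bf Inequality $\le$ in \eqref{eq:bb1}}. Let $(\nu,v)$ be a competitor. Expanding the square and using \eqref{eq:chain},
\begin{equation}\label{eq:square}
\frac12\int_0^1\!\!\int\Big|\pm v_t+\frac\eps2\nabla\log\eta_t\Big|^2\d\nu_t\dt=\A(\nu,v)\pm\frac\eps2(H_1-H_0).
\end{equation}
Proposition \ref{pro:lower} and Lemma \ref{lem:dual} therefore give
\begin{equation}\label{eq:loop}
\eps\I-\eps H_0\le\sup_{C_b(\X)}\mathscr K\le\sup_{\mathbb V}\mathscr K\le\mathscr D\le\A(\nu,v)+\frac\eps2(H_1-H_0).
\end{equation}
This is the required inequality. It also shows that $(\mu^\eps,v^\eps)$ is a minimizer.

\smallskip\noindent{\bf Uniqueness}. We combine the convexity of the action with the strict convexity of the entropy, an idea used by Gigli in \cite{G10} for gradient flows. Let $(\nu^1,v^1)$, $(\nu^2,v^2)$ be minimizers. Define a competitor $(\nu,v)$ by $\eta:=\frac12(\eta^1+\eta^2)$ and $\eta v:=\frac12(\eta^1v^1+\eta^2v^2)$. Since $\eta\nabla\log\eta=\frac12\sum_i\eta^i\nabla\log\eta^i$ as well,
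\[
0\ge\sum_{i=1}^2\A(\nu^i,v^i)-2\A(\nu,v)=\sum_{i=1}^2\int_0^1\!\!\int\Big(\frac{|v^i_t-v_t|^2}2+\frac{\eps^2}8|\nabla\log\eta_t^i-\nabla\log\eta_t|^2\Big)\d\nu_t^i\dt.
\]
So $v^i=v$ and $\nabla\log\eta^i=\nabla\log\eta$ hold $\d\nu^i_t\dt$-a.e. Applying \eqref{eq:chain} to the three curves, we get for every $t$
\[
\frac12H(\nu_t^1)+\frac12H(\nu^2_t)=H_0+\int_0^t\!\!\int\la\nabla\log\eta_r,v_r\ra\,\d\nu_r\d r=H(\nu_t).
\]
By \eqref{eq:JS} this forces $\nu^1_t=\nu^2_t$, and then $v^1=v=v^2$.
\end{proof}

When $G^\eps=f\otimes g$ with $f,g\in L^1\cap L^\infty(\X)$, as is the case in \cite{GT}, uniqueness identifies $v^\eps$ with the field of Lemma \ref{lem:fg}. So we recover the minimizer found there.

The chain rule also converts \eqref{eq:bb1} into the two Fokker-Planck formulas, and it carries uniqueness along.

\begin{Theorem}[Benamou-Brenier formula, Fokker-Planck forms]\label{thm:bb2}
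Under the assumptions of Theorem \ref{thm:bb1},
\[
\eps\I(\mu_0,\mu_1)=\eps H_0+\min_{(\nu,v^+)}\int_0^1\!\!\int\frac{|v_t^+|^2}2\,\d\nu_t\dt=\eps H_1+\min_{(\nu,v^-)}\int_0^1\!\!\int\frac{|v_t^-|^2}2\,\d\nu_t\dt,
\]
where $(\nu,v^+)$ and $(\nu,v^-)$ range over the solutions of the forward and backward Fokker-Planck equations, in the sense of Definition \ref{def:ce}, with $\nu_0=\mu_0$ and $\nu_1=\mu_1$. If the cost is finite, each problem has exactly one minimizer, namely $(\mu^\eps,\pm v^\eps+\frac\eps2\nabla\log\rho^\eps)$.
\end{Theorem}

\begin{proof}
The maps $(\nu,v)\mapsto(\nu,\pm v+\frac\eps2\nabla\log\eta)$ are bijections from the competitors of Theorem \ref{thm:bb1} to those of the two problems above. By \eqref{eq:square}, the three functionals, entropy terms included, take the same value at corresponding competitors.
\end{proof}

The dual formulas are already contained in \eqref{eq:loop}.

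\begin{Theorem}[HJB and Kantorovich dualities]\label{thm:dual}
Under the assumptions of Theorem \ref{thm:bb1},
\[
\begin{split}
\eps\I(\mu_0,\mu_1)&=\eps H_0+\sup_\phi\Big\{\int\phi_1\,\d\mu_1-\int\phi_0\,\d\mu_0\Big\}\\
&=\eps H_0+\sup_u\Big\{\int u\,\d\mu_1-\int Q^\eps_1u\,\d\mu_0\Big\}.
\end{split}
\]
Here $\phi$ ranges over the supersolutions on $[0,1]$ with parameter $\eps/2$, in the sense of Definition \ref{def:hjb}, and $u$ ranges over either $C_b(\X)$ or $\mathbb V$. The same formulas hold with the roles of $\mu_0$ and $\mu_1$ exchanged on the right-hand sides.
\end{Theorem}

\begin{proof}
If $\I=+\infty$, apply Proposition \ref{pro:lower}. Otherwise take $(\nu,v)=(\mu^\eps,v^\eps)$ in \eqref{eq:loop}: the two ends of the chain coincide by Theorem \ref{thm:bb1}. The last assertion holds because $\hR$, and hence $\I$, is symmetric.
\end{proof}

We turn to \eqref{eq:i5}. The $W_2$-speed controls the variation of $\int f\,\d\nu_t$ only for Lipschitz $f$, and Lemma \ref{lem:lip} is what extends this control to Sobolev functions.

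\begin{Theorem}[Benamou-Brenier formula, metric form]\label{thm:metric}
In addition to the assumptions of Theorem \ref{thm:bb1}, suppose that $\X$ is $\RCD(K,\infty)$ for some $K\in\R$, or locally PI. Then
\begin{equation}\label{eq:metric}
\eps\I(\mu_0,\mu_1)=\frac\eps2(H_0+H_1)+\inf_{(\nu_t)}\int_0^1\Big(\frac{|\dot\nu_t|^2}2+\frac{\eps^2}8\F(\nu_t)\Big)\dt,
\end{equation}
where $(\nu_t)\subset\prob(\X)$ ranges over all $W_2$-absolutely continuous curves from $\mu_0$ to $\mu_1$. If the cost is finite, the entropic interpolation is the unique minimizer.
\end{Theorem}

\begin{proof}
{\bf Inequality $\ge$ in \eqref{eq:metric}}. This step is Kuwada's argument (see \cite{GKO} and \cite[Lemma 6.1]{AGS1}), and it does not use the additional assumption. Let $(\nu,v)$ solve the continuity equation, let $t_0<t_1$ and let $f$ be bounded and Lipschitz. By \eqref{eq:HL}, $\phi_t:=Q_{t-t_0}f$ is a supersolution with parameter $0$. Lemma \ref{lem:dual} and Kantorovich duality give
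\[
W_2^2(\nu_{t_0},\nu_{t_1})\le(t_1-t_0)\int_{t_0}^{t_1}\!\!\int|v_t|^2\,\d\nu_t\dt.
\]
Hence $(\nu_t)$ is $W_2$-absolutely continuous and $|\dot\nu_t|^2\le\int|v_t|^2\d\nu_t$ for a.e.\ $t$. If $\I<\infty$, we apply this to $(\mu^\eps,v^\eps)$.

\smallskip\noindent{\bf Inequality $\le$ in \eqref{eq:metric}, and uniqueness}. Let $(\nu_t)$ be a curve for which the integral in \eqref{eq:metric} is finite. By Theorem \ref{thm:bb1}, both assertions follow once we find $v$ such that $(\nu,v)$ solves the continuity equation and
\begin{equation}\label{eq:goal}
\int_0^1\!\!\int|v_t|^2\,\d\nu_t\dt\le\int_0^1|\dot\nu_t|^2\dt.
\end{equation}
Let $f\in\Sob(\bar\nu)$ have bounded support, and put $a_f(t):=\int f\,\d\nu_t$ at the times when $\nu_t\ll\mm$. Fix two such times $s<t$. The measure $\fint_s^t\nu_r\,\d r$ has finite Fisher information and is at most $\bar\nu/(t-s)$, so Lemma \ref{lem:lip} applies to it and to $f$. Using the resulting functions in \eqref{eq:lisini} and passing to the limit,
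\[
|a_f(t)-a_f(s)|^2\le\int_s^t|\dot\nu_r|^2\d r\int_s^t\!\!\int|Df|^2\d\nu_r\d r.
\]
Therefore $a_f$ extends to an absolutely continuous function on $[0,1]$, and
\begin{equation}\label{eq:af}
|a_f'(t)|\le|\dot\nu_t|\,\|\sqrt{\eta_t}\,\nabla f\|_2\qquad\text{for a.e. }t.
\end{equation}

We now build $v$ by duality, as is done in \cite{GH} for bounded densities. Consider the subspace of $\HH$ formed by the finite sums $\Phi_t=\sum_i1_{I_i}(t)\sqrt{\eta_t}\,\nabla f_i$, where the $I_i$ are disjoint intervals and the $f_i$ are as above. Set $\Lambda(\Phi):=\sum_i\int_{I_i}a_{f_i}'\,\dt$. By \eqref{eq:af}, $\Lambda$ is a well-defined linear functional whose norm is at most $(\int_0^1|\dot\nu_t|^2\dt)^{1/2}$. Let $w'\in\HH$ represent it and have the same norm, and put $v:=w'/\sqrt\eta$. Then \eqref{eq:goal} holds, and $\int_Ia_f'\,\dt=\int_I\int\la\nabla f,v_t\ra\,\d\nu_t\dt$ for every interval $I$ and every $f$ as above. So $(\nu,v)$ solves the continuity equation.
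\end{proof}

We end by examining the assumptions of the last theorem.

\begin{Remark}[Infinitesimal Hilbertianity is not sufficient for \eqref{eq:metric}]\label{rem:counter}
Let $\X=[0,1]$ with the Euclidean distance, let $(q_i)_{i\ge1}$ enumerate its rational points, and put
\[
\mm:=\frac{\d x}{S(x)},\qquad S(x):=1+\sum_i\frac{2^{-i}}{|x-q_i|}.
\]
The square root is subadditive, so $\sqrt S\in L^1(0,1)$. In particular $\mm$ is equivalent to the Lebesgue measure. Consider the Lipschitz function that equals $1$ up to $q_i+\delta^2$, vanishes from $q_i+\delta$ on, and is affine in $\log(x-q_i)$ in between. Since $1/S\le2^i|x-q_i|$, its energy is at most $2^i/|\log\delta|$. Letting $\delta\downarrow0$, we see that $1_{[0,q_i]}$ is a Sobolev function with zero gradient. These indicators span a dense subspace of $L^2(\X)$, so $W^{1,2}(\X)=L^2(\X)$ and all gradients vanish.

Thus $\X$ is compact, geodesic and infinitesimally Hilbertian, $\h_t$ is the identity and $\hR$ is concentrated on the diagonal. Let $\mu_0,\mu_1$ be the normalized Lebesgue measures on $[0,\frac12]$ and $[\frac12,1]$. Their entropies are finite because $\log S\in L^1(0,1)$, and $\I(\mu_0,\mu_1)=+\infty$. But the translation from $\mu_0$ to $\mu_1$ has constant speed and zero Fisher information, so the right-hand side of \eqref{eq:metric} is finite.
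\end{Remark}

\begin{Remark}[Infinitesimal Hilbertianity is necessary for \eqref{eq:metric}]\label{rem:hilbert}
The right-hand side of \eqref{eq:metric} makes sense on any metric measure space. Let $\mm(\X)<\infty$ and drop the Hilbertian assumption. Suppose that for each $\eps>0$ there is \emph{some} sub-Markov kernel ${\sf p}_\eps$ such that \eqref{eq:metric} holds, for all marginals with bounded densities, with $\hR:=\mm(\d x){\sf p}_\eps(x,\d y)$. We claim that $\X$ is then infinitesimally Hilbertian.

Let $\h_t$ be the possibly nonlinear $L^2$-gradient flow of $\frac12\int|Df|^2\d\mm$. Take a probability density $\rho_0$ bounded away from $0$ and $\infty$, and put $\mu_t:=(\h_{\eps t/2}\rho_0)\mm$. By \cite[Theorem 4.16, Proposition 4.22 and Lemma 6.1]{AGS1}, these are probability measures whose densities obey the same bounds, and
\[
H_0-H_1=\frac\eps2\int_0^1\F(\mu_t)\,\dt,\qquad|\dot\mu_t|^2\le\frac{\eps^2}4\F(\mu_t)\quad\text{for a.e. }t.
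\]
So the right-hand side of \eqref{eq:metric} is at most $\eps H_0$. With $\hR_0:=\mu_0(\d x){\sf p}_\eps(x,\d y)$, this means that the minimum of $H(\cdot\,|\,\hR_0)$ on $\adm(\mu_0,\mu_1)$ is at most $0$. As $\hR_0$ has mass at most one, it must itself belong to $\adm(\mu_0,\mu_1)$. Hence $\mu_1$ depends affinely on $\mu_0$.

Since $\h_t(af+b)=a\h_tf+b$ for $a,b\in\R$, it follows that $\h_t$ is linear on $L^\infty(\X)$, and by contractivity on $L^2(\X)$. Then $\int|D\h_tf|^2\d\mm=-\frac12\frac{\d^+}{\dt}\|\h_tf\|_2^2$ is a quadratic form in $f$ for every $t>0$. Letting $t\downarrow0$, so is $\int|Df|^2\d\mm$, which proves the claim.
\end{Remark}

\end{document}
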